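\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\p{\mathbb P}
\def\LL{\mathcal L}\def\ZZ{\mathcal Z}\def\NN{\mathcal N}\def\G{\mathcal G}
\def\OO{\mathcal O}\def\D{\mathsf D}\def\I{\mathbf I}\def\d{\,{\rm d}}
\def\eps{\varepsilon}\def\Diff{{\rm Diff}_0}\def\dv{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{MResult}{Main Result}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\title{\bf Stable blow-up and blow-up by transport noise\\ for the Euler-Poincar\'e equations}
\author{Claude}
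\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler-Poincar\'e equations on $\T^d$, $d\ge2$, with and without Lie transport noise. We first construct an open set of smooth data, dense in the energy space and subject to no symmetry, for which the velocity gradient blows up at the rate $(T^*-t)^{-1}$. The same data blow up with positive probability under every transport noise. We then show that, if the noise vector fields generate a dense Lie algebra, every nonzero smooth solution blows up with positive probability in arbitrarily short time, whatever the intensity of the noise.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $d\ge2$ and $\T=\R/\Z$. The Euler-Poincar\'e ({\bf EP}) equations of Holm, Marsden and Ratiu \cite{HMR} for a velocity $u$ and a momentum $m$ on $\T^d$ are
\begin{equation}\label{EP}
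\partial_tm+\LL_um=0,\qquad m=(\I-\Delta)u,\qquad
\LL_um:=(u\cdot\nabla)m+(\nabla u)^Tm+(\dv u)m .
\end{equation}
They describe the geodesics of the right-invariant $H^1$ metric on the diffeomorphism group. Their one-dimensional version is the Camassa-Holm (CH) equation.

\subsection{Blow-up without symmetry}

For CH, the slope obeys a Riccati equation up to bounded terms. Hence an open set of data blows up \cite{CE}, and the sign of the momentum decides between blow-up and global existence \cite{McK}. When $d\ge2$, the equation for $\nabla u$ also contains a singular integral of a quadratic expression in $\nabla u$. This term is as large as the Riccati term and has no sign.

The question of blow-up for \eqref{EP} was raised by Chae and Liu \cite{CL}, and Li, Yu and Zhai \cite{LYZhai} answered it with radial solutions on $\R^d$. Solutions that are invariant in certain directions are treated in \cite{LY,LYZhu}, and radial solutions for other inertia operators in \cite{BPV,BHPV}. These constructions use the symmetry to reach a one-dimensional problem, so they do not apply to perturbed data. See also \cite{LYZheng} for recent blow-up and ill-posedness results in dimension two. To our knowledge, no open set of blow-up data has been found for any $d\ge2$.

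\begin{MResult}[see Theorem \ref{T1}]
For every $T>0$ there is an open set of smooth data, dense in $H^1$, whose solutions to \eqref{EP} blow up at a time $T^*<T$, with $\|\nabla u(t)\|_{L^\infty}\simeq(T^*-t)^{-1}$. Every nonzero momentum can be moved into this set by a diffeomorphism.
\end{MResult}

\subsection{Transport noise}

Tang \cite{Tang} developed a local theory for the {\bf EP} equations with a pseudo-differential Stratonovich noise $\sum_j\mathcal Q_ju\circ{\rm d}W_j$ and a nonlinear It\^o noise. He showed that a fast growing It\^o term prevents blow-up, and left the effect of the Stratonovich term open. We consider the Stratonovich noise that comes from Holm's variational principle \cite{Holm}:
\begin{equation}\label{SEP}
{\rm d}m+\LL_um\d t+\sum_{j=1}^K\LL_{\xi_j}m\circ{\rm d}W_j=0,\qquad m=(\I-\Delta)u,\qquad u|_{t=0}=u_0 .
\end{equation}
Here the $\xi_j$ are smooth vector fields and the $W_j$ are independent Brownian motions. In terms of $u$, the noise is given by the first order pseudo-differential operators $\mathcal Q_j=-(\I-\Delta)^{-1}\LL_{\xi_j}(\I-\Delta)$.

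Noise of transport type can delay or prevent blow-up with high probability in incompressible fluids \cite{FL,Ag,JR}. On the other hand, blow-up of sufficiently steep data survives in some one-dimensional models. This was shown for CH with constant $\xi_j$ by Crisan and Holm \cite{CH}, and for the C\'ordoba-C\'ordoba-Fontelos equation in \cite{AGMT}. For \eqref{SEP} we find that the noise not only lets singularities survive but also creates them.

\begin{MResult}[see Theorems \ref{T1} and \ref{T2}]
For every choice of the $\xi_j$, the data of Main Result 1 blow up before time $T$ with positive probability. If the $\xi_j$ generate a dense Lie algebra, then for every smooth $u_0\not\equiv0$ and every $T>0$ the solution to \eqref{SEP} blows up before time $T$ with positive probability.
\end{MResult}

The last hypothesis holds for a noise made of the lowest Fourier modes, with arbitrarily small amplitudes. For such a noise, zero is the only smooth solution that is almost surely global.

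\subsection{Plan of the paper and origin of the methods}
\begin{itemize}
\item In Section \ref{S2} we remove the noise with its stochastic flow. This gives {\bf EP} equations whose inertia operator is only continuous in time. We write them in a form that contains no time derivative of that operator.
\item In Section \ref{S3} we show that the singular integrals act almost locally on functions that are concentrated near the leaves of a foliation. The argument adapts the striated estimates for vortex patches \cite{Chemin,BC}.
\item In Section \ref{S4} we transport the foliation by the solution and prove blow-up. The weight $J^{1/2}$ used there is familiar from the Lagrangian study of CH \cite{BrC}. Adapted foliations come from the theory of shock formation \cite{Chr}. So does the scheme of pointwise estimates closed by interpolation with a weaker Sobolev estimate of high order \cite{BSV}. The new point is that the concentration near the leaves propagates and controls the nonlocal term.
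\item In Section \ref{S5} we steer an arbitrary solution into the blow-up set. De Bouard and Debussche \cite{dBD} used controllability in this way for the nonlinear Schr\"odinger equation.
\item Standard results are collected in Appendix \ref{App}.
\end{itemize}

\section{Notations and definitions}\label{S2}

\subsection{Notations}

We write $x=(y,z)$ with $y=x_1$ and $z=(x_2,\dots,x_d)$, and $(\nabla u)_{il}=\partial_lu_i$. The $L^2(\T^d)$ product is $\langle\cdot,\cdot\rangle$. Elements of the Euclidean space $\mathbb X=\R^d\times\R^{d\times d}$ are written $F=(F^0,F^1)$. Let
\[
\D u=(u,\nabla u),\qquad \D^*F=F^0-\dv F^1,\qquad\text{so that}\quad \D^*\D=\I-\Delta .
\]
A \emph{metric} is a smooth map $a$ from $\T^d$ to the symmetric positive definite operators on $\mathbb X$. Put
\[
\Pi_a=\D(\D^*a\D)^{-1}\D^*,\qquad \Pi=\Pi_\I .
\]
Thus $\Pi$ is the orthogonal projection onto the range of $\D$. For a unit vector $n$, define the symmetric matrix $S=S(x,n)$ and the map $P_a(x,n)$ by
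\[
S^{-1}w\cdot w'=a(x)(0,w\otimes n)\cdot(0,w'\otimes n),\qquad P_a(x,n)F=\big(0,(SF^1n)\otimes n\big).
\]
Then $P_a$ is the principal symbol of $\Pi_a$. It is even in $n$.

Let $\Diff$ be the group of smooth diffeomorphisms of $\T^d$ isotopic to the identity, with the $C^\infty$ topology. It acts on velocities and on momenta by
\[
\phi_*u=(\nabla\phi\,u)\circ\phi^{-1},\qquad \phi_*m=\big((\det\nabla\phi)^{-1}(\nabla\phi)^{-T}m\big)\circ\phi^{-1},\qquad \phi^*=(\phi^{-1})_* .
\]
We have $\langle\phi_*m,\phi_*u\rangle=\langle m,u\rangle$.

The parameters are chosen in the following order. An integer $L=L(d)$ is fixed in Step 6 of Section \ref{S42}. Then
\[
k=d+30(L+d+3).
\]
Then $\eps>0$ is taken small in terms of $k$, and finally $\tau_*>0$ is taken small in terms of $\eps$. \emph{The constants in $C$, $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $d$, and not on $L$ or $k$.} Constants that may depend on $k$ are denoted by $C_k$.

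A metric is \emph{admissible} if $\|a-\I\|_{C^{s_0}}\le1/100$, where $s_0=\max\{k+1,s_1\}$ and $s_1$ is given in Lemma \ref{symbol}. In that case $|S-\I|\le1/50$.

\subsection{Definitions}

Let $\psi_t\in\Diff$ be the stochastic flow of ${\rm d}\psi_t=\sum_j\xi_j(\psi_t)\circ{\rm d}W_j$, $\psi_0={\rm id}$. For $\psi\in\Diff$ define the metric $a_\psi$ by
\[
a_\psi\D u\cdot\D u=\det\nabla\psi\;|\D(\psi_*u)|^2\circ\psi .
\]
It is a smooth function of $(\nabla\psi,\nabla^2\psi)$, and $a_{\rm id}=\I$. Moreover $\psi^*(\I-\Delta)\psi_*=\D^*a_\psi\D$. By the It\^o-Wentzell formula for tensor fields \cite{Kunita,KIW}, an adapted spatially smooth process $m$ solves \eqref{SEP} if and only if $\psi_t^*m$ solves
\begin{equation}\label{M}
\partial_tm+\LL_um=0,\qquad m=\D^*a(t)\D u,
\end{equation}
with $a(t)=a_{\psi_t}$. By Lemma \ref{local}, equation \eqref{M} has a unique maximal smooth solution for each path.

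\begin{Definition}
Let $u_0$ be smooth, and let $\tilde m$ be the maximal solution to \eqref{M} with $a(t)=a_{\psi_t}$ and datum $(\I-\Delta)u_0$. The maximal solution to \eqref{SEP} is $m(t)=(\psi_t)_*\tilde m(t)$. Its lifespan is denoted by $T^*$.
\end{Definition}

Since $a(t)$ cannot be differentiated in time, we follow $v=(\I-\Delta)^{-1}m$ instead of $u$.

\begin{Lemma}\label{Veq}
Let $m$ be a smooth solution to \eqref{M}. Put $U=\D u$, $V=\D v$ and $D_t=\partial_t+u\cdot\nabla$. Then
\begin{equation}\label{V}
V=\Pi V,\qquad U=\Pi_aV,\qquad D_tV=\Pi Q-(0,\nabla v\nabla u),
\end{equation}
where $Q$ is the quadratic expression in $(U,V)$ given by $Q^0_i=-(\dv u)v_i+\frac12(\partial_ia)U\cdot U$ and
\[
Q^1=\nabla v\,(\nabla u+\nabla u^T)-(\dv u)\nabla v+\tfrac12(aU\cdot U)\I-\nabla u^T(aU)^1 .
\]
\end{Lemma}
\begin{proof}
The first two identities follow from $m=\D^*V=\D^*aU$. For a test field $w$, equation \eqref{M} gives
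$\langle\partial_tV,\D w\rangle=\langle V,\D(u\cdot\nabla w)\rangle-\langle aU,\D(w\cdot\nabla u)\rangle$.
We use $\D(u\cdot\nabla w)=u\cdot\nabla\D w+(0,\nabla w\nabla u)$ and integrate by parts:
\begin{align*}
\langle V,\D(u\cdot\nabla w)\rangle&=-\langle u\cdot\nabla V+(\dv u)V,\D w\rangle+\langle\nabla v\nabla u^T,\nabla w\rangle,\\
\langle aU,\D(w\cdot\nabla u)\rangle&=-\tfrac12\int\big[(\dv w)\,aU\cdot U+(w\cdot\nabla a)U\cdot U\big]\d x+\langle\nabla u^T(aU)^1,\nabla w\rangle .
\end{align*}
Since $\D D_tv=D_tV+(0,\nabla v\nabla u)$, we get $\langle\D D_tv-Q,\D w\rangle=0$. This means $\D D_tv=\Pi Q$.
\end{proof}

\section{Estimates along a foliation}\label{S3}

A \emph{foliation} is a smooth map $b:\T^d\to\T$ such that $\partial_yb>0$ and $x\mapsto(b(x),z)$ is a diffeomorphism. Put
\[
J=\frac1{\partial_yb},\quad \ell=\log J,\quad N=J\nabla b,\quad n=\frac N{|N|},\qquad Z_1=J\partial_y,\quad Z_i=\partial_i-N_i\partial_y\ \ (i\ge2).
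\]
Then $N_1=1$ and ${\rm d}x=J\d b\d z$. The $Z_i$ are the coordinate fields of $(b,z)$, so they commute. The fields $Z_2,\dots,Z_d$ are tangent to the level sets of $b$.

Let $\Gamma_i$ be the gradient of the first component of $Z_i$. The other components are constant, so $\nabla Z_if=Z_i\nabla f+\Gamma_i\partial_yf$. Taking $f=b$, we find
\begin{equation}\label{Gamma}
\Gamma_i=NZ_i\ell-Z_iN,\qquad \dv Z_i=Z_i\ell,\qquad \nabla N_i=-\Gamma_i\ \ (i\ge2).
\end{equation}
For a periodic function $F$ and $0<r<1/4$, let $\mu_r(F)$ be the supremum of the averages of $|F|$ over all balls of $\R^d$ of radius at least $r$. Since $\int_\T J^{-1}\d y=1$ for each $z$,
\begin{equation}\label{thin}
\mu_r(J^{-1})\lesssim r^{-1}.
\end{equation}

\begin{Lemma}\label{striated}
Let $a$ be admissible and $|N|\le3$. For smooth $F$ and $0<r<1/4$,
\[
\|\Pi_aF-P_a(\cdot,n)F\|_{L^\infty}\lesssim r\sum_{i\ge2}\|Z_iF\|_{L^\infty}+r(1+\|\nabla N\|_{L^\infty})\|F\|_{L^\infty}+|\log r|\,\mu_r(F).
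\]
\end{Lemma}
\begin{proof}
Fix $x_0$, and let $\zeta_i\in\R^d$ be the value of $Z_i$ at $x_0$. The function $P_a(x_0,\omega/|\omega|)-P_a(x_0,n(x_0))$ is homogeneous of degree zero in $\omega$. Because $P_a$ is even, it vanishes on the line spanned by $n(x_0)$. This line is the common zero set of the forms $\zeta_i\cdot\omega$, $i\ge2$. By Taylor's formula near the line and a partition of unity on the sphere, the function equals $\sum_{i\ge2}(\zeta_i\cdot\omega)\beta_i(\omega)$, with $\beta_i$ smooth and homogeneous of degree $-1$. All bounds are uniform in $x_0$. Together with Lemma \ref{symbol}, this gives
\[
\big(\Pi_aF-P_a(\cdot,n)F\big)(x_0)=K_1*F(x_0)+\sum_{i\ge2}K_i*(\zeta_i\cdot\nabla F)(x_0).
\]
Here the $K_i$ are the kernels on $\R^d$ of multipliers of order $-1$. Hence
\[
|K_i(x)|+|x||\nabla K_i(x)|\lesssim|x|^{1-d}(1+|x|)^{-3}.
\]
Use a smooth cut-off to split $K_i=K_i'+K_i''$, with $K_i'$ supported in $|x|\le2r$ and $K_i''$ in $|x|\ge r$. Then $\int(|K_i'|+|x||\nabla K_i'|)\d x\lesssim r$. In the terms with $K_i'$, write
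\[
\zeta_i\cdot\nabla F=Z_iF+(N_i-N_i(x_0))\partial_yF
\]
and integrate the last term by parts. This gives the first two terms of the estimate. In the terms with $K_i''$, move the derivative onto the kernel. Each dyadic annulus between $r$ and $1$ contributes $O(\mu_r(F))$, and so does the region $|x|\ge1$.
\end{proof}

We turn to higher derivatives. Given $0<\tau\le\eps$, put $\lambda=\tau^{-3/2}$, $\ZZ_i=\lambda^{-1}Z_i$, and
\[
\|f\|_s^2=\sum_{|\alpha|\le s}\|\ZZ^\alpha f\|^2_{L^2({\rm d}x)},\qquad \NN=1+\|\ell\|_k+\|N\|_k .
\]
Note that $\|\ZZ f\|_{k-1}\le\sqrt d\,\|f\|_k$. In the next two lemmas we assume
\begin{equation}\label{F}
|N|\le3,\qquad \tau^3\le J\le3,\qquad |\ZZ\ell|+|\ZZ N|\le\eps .
\end{equation}
It is essential that the leading constants in these lemmas do not depend on $k$.

\begin{Lemma}\label{calc}
Assume \eqref{F}.

{\bf(1)} Let $\|g\|_{L^\infty}\lesssim\eps$, $1\le\nu\le k$ and $|\beta_0|+\dots+|\beta_\nu|\le k-1$. Assume that $\nu\ge2$ or $\beta_0\ne0$. Then for components $g_1,\dots,g_\nu$ of $g$,
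\[
\Big\|\ZZ^{\beta_0}f\prod_{i=1}^\nu\ZZ^{\beta_i}g_i\Big\|_{L^2}\le C_k\eps^{1/k}\big(\|f\|_{k-1}+\|f\|_{L^\infty}\|g\|_{k-1}\big).
\]

{\bf(2)} Let $\|\ZZ w\|_{L^\infty}\lesssim\eps$. Suppose that, on the range of its arguments, a function $\Theta(x,\ell,N,w)$ has derivatives bounded by $C$ up to order one and by $C_k$ up to order $k$. Then the composite function satisfies $\|\ZZ\Theta\|_{L^\infty}\lesssim\eps$ and $\|\Theta\|_k\lesssim\NN+\|w\|_k$.

{\bf(3)} If $\|f\|_{L^\infty}\le A\tau^{1/10}$ and $\|f\|_k\le A\tau^{-L}$, then $\|\ZZ f\|_{L^\infty}\le C_kA\tau^{1/15}$.
\end{Lemma}
\begin{proof}
Divide the torus, in the coordinates $(b,z)$, into cubes of side $1/\lceil\lambda\rceil$, and dilate them by $\lambda$. The $\ZZ_i$ become the usual derivatives. By \eqref{F}, $J$ is comparable to a constant $J_B$ on each cube $B$. Hence
\begin{equation}\label{cubes}
\|f\|_s^2\simeq\lambda^{-d}\sum_BJ_B\|f\|^2_{H^s(B)} .
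\end{equation}

{\bf(1)} Let $s=\sum_i|\beta_i|$. The case $s=0$ is immediate. Otherwise put $\theta_i=|\beta_i|/s$. On each cube we use H\"older's inequality and the Gagliardo-Nirenberg inequality
$\|\partial^{\beta_i}h\|_{L^{2/\theta_i}}\le C_k\|h\|_{L^\infty}^{1-\theta_i}\|h\|_{H^s}^{\theta_i}$.
They bound the $L^2(B)$ norm of the product by
\[
C_k\,\eps^{\nu-1+\theta_0}\|f\|_{H^s(B)}^{\theta_0}\big(\|f\|_{L^\infty}\|g\|_{H^s(B)}\big)^{1-\theta_0}.
\]
Here $\nu-1+\theta_0\ge1/k$. Apply Young's inequality and sum with \eqref{cubes}.

{\bf(2)} Let $g=\ZZ(x,\ell,N,w)$. Then $|g|\lesssim\eps$, which gives the first claim. For $\alpha\neq0$, the chain rule writes $\ZZ^\alpha\Theta$ as $\Theta'\,\ZZ^\alpha(x,\ell,N,w)$ plus terms with at least two factors derived from $g$. By (1) with $f=1$,
\[
\|\Theta\|_k\le(C+C_k\eps^{1/k})(1+\|g\|_{k-1})\lesssim1+\|g\|_{k-1}.
\]
If $\Theta$ does not depend on $x$, we omit $x$ from $g$ and the proof is complete. In particular $\|J\|_k=\|{\rm e}^\ell\|_k\lesssim\NN$. The entries of $Zx$ are $0,1,J,-N_i$, so $\|\ZZ x\|_{k-1}\lesssim\NN$. The general case follows.

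{\bf(3)} By \eqref{F} and \eqref{cubes}, $\|f\|_{C^{k-d}(B)}\le C_k\|f\|_{H^k(B)}\le C_kA\tau^{-L-d-2}$. Interpolating $C^1$ between $C^0$ and $C^{k-d}$ gives a power of $\tau$ at least $\frac1{10}-\frac{L+d+3}{k-d}=\frac1{15}$.
\end{proof}

\begin{Lemma}\label{elliptic}
Assume \eqref{F}. Let $a$ be admissible and $Y=\Pi_aF$ with $F$ smooth. Then
\[
\|Y\|_k\lesssim\|F\|_k+\big(\|F\|_{L^\infty}+\|Y\|_{L^\infty}\big)\NN .
\]
\end{Lemma}
\begin{proof}
Denote the right-hand side by $M$, and let $\mathcal J$ be the range of $\D$. Then $Y\in\mathcal J$ and $X:=aY-F\in\mathcal J^\perp$. We have
\[
\D\ZZ_iw=(\ZZ_i+B_i)\D w,\qquad B_iF:=\lambda^{-1}(0,F^1e_1\otimes\Gamma_i).
\]
So $\ZZ_i+B_i$ preserves the smooth elements of $\mathcal J$. Minus its adjoint is $\ZZ_i+B_i'$ with $B_i'=\ZZ_i\ell-B_i^T$, and this operator preserves the smooth elements of $\mathcal J^\perp$. Let $g$ be the list of the entries of $B_i$, $B_i'$ and $\ZZ_ia$. By \eqref{Gamma} and Lemma \ref{calc}(1),(2), we have $|g|\lesssim\eps$ and $\|g\|_{k-1}\lesssim\NN$.

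For $0<|\alpha|\le k$, apply $\alpha_i$ copies of each $\ZZ_i+B_i$ to $Y$, in a fixed order. Let $i$ be the index of the operator applied first. We obtain
\[
Y_\alpha=\ZZ^\alpha Y+(\ZZ^{\alpha-e_i}B_i)Y+\cdots\in\mathcal J,
\]
where all omitted terms are covered by Lemma \ref{calc}(1). In the same sense,
\[
X_\alpha=\ZZ^\alpha X+(\ZZ^{\alpha-e_i}B_i')X+\cdots\in\mathcal J^\perp,\qquad
\ZZ^\alpha X=a\ZZ^\alpha Y-\ZZ^\alpha F+(\ZZ^\alpha a)Y+\cdots .
\]
Put also $Y_0=Y$ and $X_0=X$. Each displayed term has coefficient $\pm1$, so square-summing these terms over $\alpha$ produces no constant depending on $k$. The last formula gives $\|X\|_k\lesssim\|Y\|_k+M$. It follows that
\[
\Big(\sum_{|\alpha|\le k}\|Y_\alpha-\ZZ^\alpha Y\|_{L^2}^2+\|X_\alpha-aY_\alpha\|_{L^2}^2\Big)^{1/2}\le CM+C_k\eps^{1/k}(M+\|Y\|_k).
\]
Since $\langle X_\alpha,Y_\alpha\rangle=0$ and $a\ge\frac12$, we have $\|Y_\alpha\|_{L^2}\le2\|X_\alpha-aY_\alpha\|_{L^2}$. Therefore $\|Y\|_k\le CM+C_k\eps^{1/k}(M+\|Y\|_k)$. For small $\eps$ this is the claim.
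\end{proof}

\section{Stable blow-up}\label{S4}

\begin{Theorem}\label{T1}
Let $d\ge2$. There are an integer $s_2$ and a number $\delta>0$, depending only on $d$, and sets $\OO_T\subset C^\infty(\T^d;\R^d)$, $T>0$, which increase with $T$ and do not depend on the noise, such that the following holds.

{\bf(I)} $\OO_T$ is open in $C^\infty$ for the $H^{s_2}$ norm, and it is dense in $H^1$.

{\bf(II)} For every smooth $m_0\not\equiv0$ there is $\phi\in\Diff$ with $(\I-\Delta)^{-1}\phi_*m_0\in\OO_T$.

{\bf(III)} Let $\xi_1,\dots,\xi_K$ be arbitrary smooth vector fields, and let $u_0\in\OO_T$. On the event
\[
\Omega_T=\Big\{\sup_{t\le T}\|\psi_t-{\rm id}\|_{C^{s_2}}\le\delta\Big\}
\]
the solution to \eqref{SEP} satisfies $T^*<T$ and
\[
C^{-1}\le(T^*-t)\|\nabla u(t)\|_{L^\infty}\le C,\qquad 0\le t<T^*.
\]
Moreover $\p(\Omega_T)>0$ for all $T$, and $\p(\Omega_T)\to1$ as $T\to0$. Without noise, $\Omega_T$ is the whole space, so these conclusions hold for \eqref{EP}.
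\end{Theorem}

\begin{Remark}
For CH, global existence follows from a sign condition on $m_0$, and this condition is invariant under $\Diff$. By (II) and (III), when $d\ge2$ no such invariant condition guarantees global existence for a nonzero momentum.
\end{Remark}

\subsection{Steep data}

Given a smooth momentum $m$ and a foliation $b$, let $V=\D(\I-\Delta)^{-1}m$ and
\[
p=V^1n,\qquad q=p\cdot n,\qquad E=(0,n\otimes n),\qquad \tau^{-1}=\max_{\T^d}(-q).
\]
We only consider pairs for which this maximum is positive. The norms of Section \ref{S3} are taken with this $\tau$, and we put $\G=\NN+\tau\|V\|_k$.

\begin{Definition}\label{steep}
The pair $(m,b)$ is \emph{steep, of size $\tau$}, if $\tau<\tau_*$ and
\begin{gather}
|N|<2,\qquad \tau^{5/2}<J<2,\label{st1}\\
|V-qE|<\tau^{-4/5},\qquad -\tau^{-1/100}J^{-1/2}-\tau^{-4/5}<q<\tau^{-4/5},\label{st2}\\
|\ZZ\ell|+|\ZZ N|+\tau|\ZZ V|<\tau^{1/20},\qquad \G<\tau^{-1}.\label{st3}
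\end{gather}
\end{Definition}

Thus the large part of the velocity gradient is a compression normal to the leaves, and it sits where the leaves are close together.

\begin{Proposition}\label{blow}
Let $(m_0,b_0)$ be steep of size $\tau_0$. Let $a(t)$ be a family of metrics, continuous in $t$ with values in $C^\infty$, and admissible for $t\le3\tau_0$. Then the solution to \eqref{M} with datum $m_0$ has $T^*<3\tau_0$. For $t<T^*$,
\[
\|\nabla u(t)\|_{L^\infty}\simeq(T^*-t)^{-1},\qquad \|u(t)\|_{L^\infty}\lesssim(T^*-t)^{-9/10}.
\]
\end{Proposition}

\subsection{Proof of Proposition \ref{blow}}\label{S42}

Let $b$ solve $D_tb=0$, $b(0)=b_0$. It remains a foliation as long as $\partial_yb>0$. From $D_t\nabla b=-\nabla u^T\nabla b$ we get
\begin{equation}\label{geo}
D_t\ell=N\cdot\partial_yu,\qquad D_tN_i=-N\cdot Z_iu\quad(i\ge2).
\end{equation}
In the coordinates $(t,b,z)$ we have $D_t=\partial_t+\sum_{i\ge2}u_iZ_i$. Hence
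\begin{equation}\label{comm}
D_tZ_lf=Z_lD_tf-\sum_{i\ge2}(Z_lu_i)Z_if .
\end{equation}
Let $\tau=\tau(t)$ be associated with $(m(t),b(t))$, and put $r=\tau^{12/7}$ and $R=\tau^{-9/10}$. Assume that on an interval $[0,t_1]$, with $t_1<T^*$ and $t_1\le3\tau_0$, we have \eqref{F} and
\begin{equation}\label{B}
\tau\le2\tau_0,\qquad |V|\le\frac2\tau,\qquad \mu_r(|V|^2)\le\tau^{-7/4},\qquad \tau|\ZZ V|\le\eps,\qquad \G\le\tau^{-L}.
\end{equation}
By Definition \ref{steep} and \eqref{thin}, all these inequalities are strict at $t=0$. We show that they are strict on $[0,t_1]$.

\medskip\noindent{\bf Step 1: the nonlocal terms.}
By \eqref{Gamma}, $|\nabla N|\lesssim\lambda$. Also $r\lambda=\tau^{3/14}$ and $\mu_r(V)\le\tau^{-7/8}$. Apply Lemma \ref{striated} to the first two identities in \eqref{V}. With $S=S(t,x,n)$, we get
\begin{equation}\label{UV}
|V-(0,p\otimes n)|+|U-(0,Sp\otimes n)|\lesssim\tau^{-7/8}|\log\tau|\le R .
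\end{equation}
Thus $\tau|U|\lesssim1$ and $\mu_r(|U|^2)\lesssim\tau^{-7/4}|\log\tau|^2$. Lemma \ref{elliptic} gives $\tau\|U\|_k\lesssim\G$. By Lemma \ref{calc}(2) with $w=\tau V$, we may apply Lemma \ref{calc}(3) to $\tau(U-(0,Sp\otimes n))$. It follows that $\tau|\ZZ U|\lesssim\eps$.

Since $Q$ is quadratic, we now have
\[
\tau^2|Q|\lesssim1,\qquad \tau^2|\ZZ Q|\lesssim\eps,\qquad \tau^2\|Q\|_k\lesssim\G,\qquad \mu_r(Q)\lesssim\tau^{-7/4}|\log\tau|^2 .
\]
Lemma \ref{striated} shows that $Y=\Pi Q$ satisfies
\begin{equation}\label{Y}
|Y-(0,Q^1n\otimes n)|\lesssim\tau^{-25/14}+\tau^{-7/4}|\log\tau|^3\le R^2 .
\end{equation}
Repeating for $Y$ the argument just given for $U$, we conclude that
\begin{equation}\label{w}
w=(\tau V,\tau U,\tau^2Y)\quad\text{satisfies}\quad |w|\lesssim1,\quad|\ZZ w|\lesssim\eps,\quad\|w\|_k\lesssim\G .
\end{equation}

\medskip\noindent{\bf Step 2: the local system.}
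Insert $V=(0,p\otimes n)$ and $U=(0,Sp\otimes n)$ in Lemma \ref{Veq}. The definition of $S$ gives $(aU)^1n=p$ and $aU\cdot U=p\cdot Sp$. Therefore
\[
Q^1n=(n\cdot Sp)\,p-\tfrac12(p\cdot Sp)\,n,\qquad \nabla v\nabla u\,n=(n\cdot Sp)\,p .
\]
For the actual $U$ and $V$, these formulas hold up to $O(R|p|+R^2)$, by \eqref{UV}. Also $|Z_iu|\lesssim R$ for $i\ge2$, because these fields are orthogonal to $n$. From \eqref{V}, \eqref{geo} and \eqref{Y} we obtain
\begin{equation}\label{sys}
\begin{gathered}
|D_tN|\lesssim R,\qquad D_t\ell=n\cdot Sp+O(R),\qquad |D_tV|\lesssim|p|^2+R^2,\\
D_tp=-\tfrac12(p\cdot Sp)\,n+O(R|p|+R^2).
\end{gathered}
\end{equation}

\medskip\noindent{\bf Step 3: the Riccati equation.}
The function $\tau(t)$ is Lipschitz. For almost every $t$, $\dot\tau=\tau^2D_tq$ at any minimum point of $q$. At such a point $1\le\tau|p|\le2$. So \eqref{sys} gives
\begin{equation}\label{tau}
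-3\le\dot\tau\le-\tfrac9{20}.
\end{equation}
In particular $\tau\le\tau_0$. For each fixed $\gamma>0$ and for $s\le t$,
\begin{equation}\label{int}
\int_0^t\tau^{-1-\gamma}\lesssim\frac{\tau(t)^{-\gamma}}\gamma,\qquad \int_0^tR\lesssim\tau_0^{1/10},\qquad
\exp\int_s^t\frac{1.03}\tau\le\Big(\frac{\tau(s)}{\tau(t)}\Big)^{2.3}.
\end{equation}
Below, differential inequalities for $D_t$ are integrated along the trajectories of $u$.

By \eqref{sys}, $|D_t(p-qn)|\lesssim R/\tau$. So $|p-qn|\lesssim R$, by \eqref{st2} and \eqref{int}. Put $\sigma=n\cdot Sn\in[0.98,1.02]$. Then
\begin{equation}\label{ric}
V=qE+O(R),\qquad D_tq=-\tfrac12\sigma q^2+O(R|q|+R^2),\qquad D_t\ell=\sigma q+O(R).
\end{equation}
In particular,
\begin{equation}\label{q2}
D_tq+\tfrac14q^2\lesssim R^2 .
\end{equation}

\medskip\noindent{\bf Step 4: the gradient stays concentrated.}
Let $h(t)=\tau_0^{-4/5}+C_1\int_0^tR^2$, with $C_1=C_1(d)$ large. Then $h\lesssim\tau^{-4/5}$, so $h\le R$. By \eqref{st2} and \eqref{q2}, $q\le h$. Hence $|q|\le1/\tau$ and $|V|<2/\tau$. Moreover $-1.03/\tau\le D_t\ell\le CR$. Along each trajectory, \eqref{int} gives
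\begin{equation}\label{J}
(\tau/\tau_0)^{2.3}J(0)\le J(t)\le(1+C\tau_0^{1/10})J(0),\qquad |N(t)-N(0)|\lesssim\tau_0^{1/10}.
\end{equation}
So $\tau^{5/2}<J<3$ and $|N|<3$.

Let $\kappa=J^{1/2}(-q-h)$. The terms in $q^2$ cancel in $D_t\kappa$. Where $\kappa>0$, we have $|q|\le J^{-1/2}\kappa+R$, and \eqref{ric} gives
\[
D_t\kappa=J^{1/2}\Big(\tfrac12\sigma|q|h+O(R|q|+R^2)-\dot h\Big)\le CR\kappa+J^{1/2}(C-C_1)R^2 .
\]
The constant $C$ here does not depend on $C_1$, since we only used $h\le R$. Take $C_1\ge C$. Then \eqref{st2} and \eqref{int} give $\kappa\le2\tau_0^{-1/100}$, and so
\[
|q|\le2\tau^{-1/100}J^{-1/2}+h .
\]
Next, \eqref{sys} and \eqref{q2} give $|D_tV|\le-CD_tq+CR^2$. Along a trajectory, therefore, $|V(t)|\lesssim|V(0)|+|q(t)|+h(t)$. We bound $V(0)$ by \eqref{st2}, using $J(0)\ge J(t)/2$ from \eqref{J}. This yields
\begin{equation}\label{conc}
|V|\lesssim\tau^{-1/100}J^{-1/2}+\tau^{-4/5}.
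\end{equation}
By \eqref{thin},
\[
\mu_r(|V|^2)\lesssim\tau^{-1/50-12/7}+\tau^{-8/5}.
\]
Since $\frac1{50}+\frac{12}7<\frac74$, the third bound in \eqref{B} is strict. Also $|Z_1u|\lesssim J(|V|+R)\lesssim R$ by \eqref{conc}. Together with Step 2, this gives
\begin{equation}\label{Zu}
|Z_lu|\lesssim R,\qquad 1\le l\le d .
\end{equation}

\medskip\noindent{\bf Step 5: first derivatives.}
Consider the functions
\[
\tau D_tN,\qquad \tau(D_t\ell-\sigma q),\qquad \tau^2\big(D_tq+\tfrac12\sigma q^2\big),\qquad \tau(V-qE).
\]
They are $O(\tau^{1/10})$ by \eqref{sys} and \eqref{ric}. By \eqref{V} and \eqref{geo}, each is a smooth function of $(x,N,w)$, with $w$ as in \eqref{w}. By Lemma \ref{calc}(2),(3), their first $\ZZ$-derivatives are at most $\tau^{1/20}$. Equivalently, their first $Z$-derivatives are at most $\tau^{-29/20}$.

Now \eqref{comm} and \eqref{Zu} give $D_t|ZN|\le CR|ZN|+C\tau^{-49/20}$. With \eqref{st3} and \eqref{int}, this implies $|ZN|\lesssim\tau^{-29/20}$. Hence $|Z\sigma|\lesssim\tau^{-29/20}$ as well. Since $\sigma|q|+CR\le1.03/\tau$, we next get
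\[
D_t|Zq|\le\frac{1.03}\tau|Zq|+C\tau^{-69/20}.
\]
Initially $|Zq|\lesssim\tau_0^{-49/20}$. As $\frac{49}{20}>2.3$, Gr\"onwall's inequality and \eqref{int} give $|Zq|\lesssim\tau^{-49/20}$. Finally, $D_t|Z\ell|\le CR|Z\ell|+C\tau^{-49/20}$, so $|Z\ell|\lesssim\tau^{-29/20}$. Writing $V=qE+(V-qE)$, we conclude that
\[
|\ZZ\ell|+|\ZZ N|+\tau|\ZZ V|\le C\tau^{1/20}<\eps .
\]

\medskip\noindent{\bf Step 6: derivatives of order $k$.}
By \eqref{V}, \eqref{geo}, \eqref{w} and Lemma \ref{calc}(2),
\[
\|D_t\ell\|_k+\|D_tN\|_k+\tau\|D_tV\|_k\lesssim\G/\tau,\qquad \|\tau Zu\|_k\lesssim\G .
\]
For $|\alpha|\le k$, the commutator $\lambda^{-|\alpha|}[D_t,Z^\alpha]f$ is a sum of terms
\[
\ZZ^\beta(Z_lu_i)\;\ZZ^{\beta'}(\ZZ_if),\qquad |\beta|+|\beta'|=|\alpha|-1 .
\]
By \eqref{Zu} and Step 5, the list $g=(\tau Zu,\ZZ\ell,\ZZ N,\tau\ZZ V)$ satisfies $|g|\lesssim\eps$. It also satisfies $\|g\|_{k-1}\lesssim\G$. Lemma \ref{calc}(1) with $\nu=2$ then bounds the $L^2$ norms of the commutators for $\ell$, $N$ and $V$, the last multiplied by $\tau$, by $C_k\eps^{1/k}\G/\tau$.

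We now use
\[
\frac{\rm d}{{\rm d}t}\|f\|_{L^2}^2=2\langle D_tf,f\rangle+\int(\dv u)|f|^2\d x,\qquad |\dv u|\lesssim1/\tau .
\]
The weights $\lambda^{-|\alpha|}$ and $\tau$ in $\G$ decrease in time, so their derivatives have a favourable sign. We obtain
\[
\dot\G\le(C+C_k\eps^{1/k})\,\G/\tau\le C_2\,\G/\tau ,
\]
where $C_2$ depends only on $d$. Fix an integer $L\ge3C_2+2$. This choice is not circular, because $C_2$ does not depend on $L$ or $k$. By \eqref{st3} and \eqref{tau},
\[
\G\le\tau_0^{-1}(\tau_0/\tau)^{3C_2}<\tau^{-L}.
\]

\medskip\noindent{\bf Step 7: conclusion.}
All the inequalities in \eqref{F} and \eqref{B} are strict on $[0,t_1]$. By continuity, they hold for all $t<T^*$ with $t\le3\tau_0$. Since $\tau>0$ while the solution is smooth, \eqref{tau} forces $T^*\le\frac{20}9\tau_0$.

Suppose that $\tau$ stayed bounded below as $t\to T^*$. Then $J^{\pm1}$, $N$ and $V$ would be bounded in $H^k$ in the coordinates $(b,z)$. Since $\partial_y=J^{-1}Z_1$ and $\partial_i=Z_i+N_i\partial_y$, the function $V$ would be bounded in $H^k$ in the coordinates $x$. So $m$ would be bounded in $H^{k-1}$, which contradicts Lemma \ref{local}.

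Thus $\tau\to0$, and \eqref{tau} gives $\tau\simeq T^*-t$. By \eqref{UV}, $\|\nabla u\|_{L^\infty}\simeq1/\tau$ and $\|u\|_{L^\infty}\lesssim R$. \qed

\subsection{Construction of steep data}

We first build diffeomorphisms that compress strongly near the origin $o$ of the variables $(b,z)$. Let $g$ be smooth near $o$, with $g(o)=0$ and $0<g\le1$ on a punctured neighbourhood of $o$. Let $\zeta=\zeta_1(b)\zeta_2(z)$ be a cut-off with values in $[0,1]$, supported in that neighbourhood and equal to $1$ near $o$. Let $\zeta_1$ be supported in $|b|<\eta$. For small $\theta>0$ put
\[
\rho=\theta+\zeta g+1-\zeta,\qquad \Lambda(z)=\int_\T\rho^2\d b,\qquad \Phi(b,z)=\frac1{\Lambda(z)}\int_{-1/2}^b\rho^2\d b'-\frac12 .
\]
Then $\phi_\theta(b,z)=(\Phi(b,z),z)$ belongs to $\Diff$. The first component of its inverse is a foliation with
\[
J=\rho^2/\Lambda,\qquad N=(1,-\nabla_z\Phi).
\]
The function $\nabla_z\rho$ vanishes for $|b|\ge\eta$, and it is bounded independently of $\zeta_1$. So we can fix $\eta$ such that $|N|<2$, $J<2$ and $\Lambda\ge\frac12$ for all small $\theta$.

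We call a family of functions \emph{uniformly smooth} if, as functions of $(b,z)$, they are bounded in $C^\infty$ as $\theta\to0$. Examples are $\rho$, $\Lambda^{\pm1}$, $J$, $N$ and $\Phi-b$.

\begin{Lemma}\label{model}
Let $\chi\ge0$ and $F'$ be uniformly smooth, with $\chi(o)\ge\frac12$, and let
\[
F=-\chi\rho^{-1}(0,N\otimes e_1)+F' .
\]
For small $\theta$ the pair $(\D^*F,b)$ is steep, and its size tends to zero with $\theta$.
\end{Lemma}
\begin{proof}
In this proof $C'$ may depend on $k$ and on the data, but not on $\theta$. We have $\rho\ge\theta$, and for $|\alpha|\le k$,
\[
|Z^\alpha\ell|\le C'\theta^{-|\alpha|}\ \ (\alpha\ne0),\qquad |Z^\alpha N|\le C',\qquad |Z^\alpha F|\le C'\theta^{-1-|\alpha|},\qquad |F|^2\le C'J^{-1}.
\]
Here $V=\Pi F$ and $P_\I(n)(0,N\otimes e_1)=E$. Apply Lemma \ref{striated} with $r=\theta^{4/3}$, using \eqref{Gamma} and \eqref{thin}. This gives
\[
|V+\chi\rho^{-1}E|\le C'\theta^{-2/3}|\log\theta| .
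\]
Since $\rho(o)=\theta$, it follows that $\theta/C'\le\tau\le C'\theta$. Conditions \eqref{st1} and \eqref{st2} follow for small $\theta$.

Furthermore $|\ZZ\ell|+|\ZZ N|\le C'\tau^{1/2}$, so \eqref{F} holds. We have $\NN\le C'$, because $\int\ell^2J\d b\d z$ is bounded. Lemma \ref{elliptic} gives $\G\le C'$. Apply Lemma \ref{calc}(3) to $\tau(V+\chi\rho^{-1}E)$, and note that $\tau|\ZZ(\chi\rho^{-1}E)|\le C'\tau^{1/2}$. We get $\tau|\ZZ V|\le C'\tau^{1/15}$. So \eqref{st3} holds for small $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $s_2=s_0+2$. Let $\OO_T$ be the set of smooth $u_0$ such that $((\I-\Delta)u_0,b)$ is steep of size less than $T/3$ for some foliation $b$.

\medskip
{\bf(I)} For fixed $b$, Definition \ref{steep} consists of strict inequalities between quantities that depend continuously on $V\in H^k$. So $\OO_T$ is open.

For density, let $u_0$ be smooth. Apply Lemma \ref{model} with $g=b^2+|z|^2$, with $F'=\D u_0$, and with a fixed cut-off $0\le\chi\le1$ such that $\chi(o)=1$. The family $F'$ is uniformly smooth, because $\Phi-b$ is. For small $\theta$, the velocity $\hat u=(\I-\Delta)^{-1}\D^*F$ lies in $\OO_T$. Moreover
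\[
\|\hat u-u_0\|^2_{H^1}\le\|F-F'\|_{L^2}^2=\int\chi^2\rho^{-2}|N|^2J\d b\d z\le8\int\chi^2\d b\d z .
\]
The last integral is as small as we wish if $\chi$ has small support.

\medskip
{\bf(II)} Choose $x_0$ with $m_0(x_0)\ne0$. Since $d\ge2$, there is a unit vector $e\perp m_0(x_0)$. Take $\phi_0\in\Diff$ such that $\phi_0(o)=x_0$, the matrix $\nabla\phi_0(o)$ is a rotation sending $e_1$ to $e$, and $\partial_1^2\phi_0(o)=-c\,m_0(x_0)$. The first component of $\hat m=\phi_0^*m_0$ is $\hat m_1=(\det\nabla\phi_0)\,\partial_1\phi_0\cdot(m_0\circ\phi_0)$. For large $c$,
\[
\hat m_1(o)=0,\qquad \partial_1\hat m_1(o)=e\cdot\nabla m_0(x_0)e-c|m_0(x_0)|^2<0 .
\]
Regard $\hat m$ as a function of $(b,z)$, and put
\[
g(b,z)=-\int_0^b\hat m_1(b',z)\d b'+c'|z|^2 .
\]
For large $c'$, the function $g$ has a nondegenerate local minimum at $o$, with value $0$. Construct $\rho$ and $\phi_\theta$ from this $g$. In the coordinates $(b,z)$, the momentum $m^\theta=(\phi_\theta)_*\hat m$ is given by
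\[
Jm^\theta=\Lambda\rho^{-2}\hat m_1N+(0,\hat m_2,\dots,\hat m_d).
\]
Let $\chi=\Lambda\chi_0$, where $\chi_0\ge0$ is a cut-off equal to $1$ near $o$ and supported in the interior of $\{\zeta=1\}$. On that set $\hat m_1=-\partial_b\rho$. Therefore
\[
\Lambda\rho^{-2}\hat m_1-\partial_b(\chi/\rho)=\Lambda\big[(1-\chi_0)\rho^{-2}\hat m_1-\rho^{-1}\partial_b\chi_0\big].
\]
This is uniformly smooth, because it vanishes near $o$, and $\rho$ is bounded below away from $o$. The function $\rho^{-1}\partial_bN=-(0,\rho^{-1}\nabla_z(\rho^2/\Lambda))$ is uniformly smooth too. Hence
\[
Jm^\theta=\partial_b(\chi N/\rho)+f,\qquad f\text{ uniformly smooth}.
\]
Put $\bar f(z)=\int_\T f\d b$. Since $\int_\T J\d b=1$, we can write $f=\bar fJ+\partial_bf_1$ with $f_1$ periodic and uniformly smooth. As $\partial_b=J\partial_y$,
\[
m^\theta=\D^*F,\qquad F=\big(\bar f,\,-(\chi N/\rho+f_1)\otimes e_1\big).
\]
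By Lemma \ref{model}, assertion (II) holds with $\phi=\phi_\theta\circ\phi_0^{-1}$ and $\theta$ small.

\medskip
{\bf(III)} If $\delta$ is small, then on $\Omega_T$ the metrics $a_{\psi_t}$, $t\le T$, are admissible. Proposition \ref{blow} applies to $\tilde m=\psi_t^*m$, whose velocity is $\tilde u=\psi_t^*u$. It gives $T^*<T$. We have
\[
\nabla u\circ\psi_t=\nabla\psi_t\,\nabla\tilde u\,(\nabla\psi_t)^{-1}+O(|\tilde u|),
\]
and $T^*-t<3\tau_*$ is small. So the rate for $\nabla u$ follows from the two estimates for $\tilde u$. Lemma \ref{support} with zero control gives $\p(\Omega_T)>0$. Continuity of $t\mapsto\psi_t$ in $C^{s_2}$ gives $\p(\Omega_T)\to1$ as $T\to0$. \qed

\section{Noise effect on the lifespan}\label{S5}

\begin{Hypothesis}\label{H}
The Lie algebra generated by $\xi_1,\dots,\xi_K$ is dense in $C^\infty(\T^d;\R^d)$.
\end{Hypothesis}

This hypothesis is unchanged if the $\xi_j$ are multiplied by nonzero constants.

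\begin{Theorem}\label{T2}
Let $d\ge2$ and assume Hypothesis \ref{H}. For every smooth $u_0\not\equiv0$ and every $T>0$, the solution to \eqref{SEP} satisfies
\[
\p\Big(T^*<T\ \text{ and }\ \|\nabla u(t)\|_{L^\infty}\simeq(T^*-t)^{-1}\text{ as }t\to T^*\Big)>0 .
\]
\end{Theorem}

\begin{proof}
Let $m_0=(\I-\Delta)u_0$ and $\mathcal M=(\I-\Delta)\OO_{T/2}$. The set $\mathcal M$ is open, and the map $(\psi,m)\mapsto\psi_*m$ is continuous in the $C^\infty$ topologies. By Theorem \ref{T1}(II) and Lemma \ref{dense}, there is a finite composition $\phi$ of flows of the fields $\pm\xi_j$ such that $\phi_*m_0\in\mathcal M$. Choose an integer $s>\frac d2+1$ and $\eta>0$ such that
\begin{equation}\label{nbhd}
\|\psi-\phi\|_{C^s}<\eta\quad\text{and}\quad\|m-m_0\|_{H^s}<\eta\quad\Longrightarrow\quad\psi_*m\in\mathcal M .
\end{equation}
Let $\phi_t$, $0\le t\le1$, be the controlled flow that runs through the factors of $\phi$, so that $\phi_1=\phi$. For every $t_1\in(0,T/2)$, the path $t\mapsto\phi_{t/t_1}$ is again a controlled flow. By Lemma \ref{support}, the event
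\[
A=\Big\{\sup_{t\le t_1}\|\psi_t-\phi_{t/t_1}\|_{C^{s+5}}<\eta\Big\}
\]
has positive probability.

The set $\{\phi_t:0\le t\le1\}$ is compact and does not depend on $t_1$. After decreasing $\eta$, we may therefore assume that on $A$ the metrics $a_{\psi_t}$, $t\le t_1$, satisfy the bound in Lemma \ref{local} with a constant independent of $t_1$. Fix $t_1$ small. By that lemma, on $A$ we have $T^*>t_1$ and $\|\psi_{t_1}^*m(t_1)-m_0\|_{H^s}<\eta$. By \eqref{nbhd}, $m(t_1)\in\mathcal M$ on $A$.

From time $t_1$ on, the solution starts from $m(t_1)$ and is driven by the flow $\psi'_t=\psi_{t_1+t}\circ\psi_{t_1}^{-1}$. This flow is independent of $A$ and has the law of $\psi_t$. Let $\Omega'$ be the event $\Omega_{T/2}$ for $\psi'$. Theorem \ref{T1}(III) is a pathwise statement, so it gives the asserted blow-up on $A\cap\Omega'$. Finally, $\p(A\cap\Omega')=\p(A)\,\p(\Omega_{T/2})>0$.
\end{proof}

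\begin{Remark}
{\bf(1)} Hypothesis \ref{H} holds for the $2d^2$ fields $\cos(2\pi x_l)e_i$ and $\sin(2\pi x_l)e_i$. To see this, put $E_\kappa={\rm e}^{2\pi{\rm i}\kappa\cdot x}$. Call $\kappa\in\Z^d$ good if $E_\kappa\mathbb C^d$ lies in the complexified Lie algebra. The vectors $\pm e_l$ are good, and
\[
[E_\kappa w,E_{\kappa'}w']=2\pi{\rm i}\,E_{\kappa+\kappa'}\big((w\cdot\kappa')w'-(w'\cdot\kappa)w\big).
\]
Taking $w\perp\kappa'$ or $w'\perp\kappa$ shows that the sum of two linearly independent good vectors is good. The identity $(j+1)e_1=(je_1+e_2)+(e_1-e_2)$ and its analogues then give all nonzero points on the axes, by induction. The other nonzero points are sums of these. The choice $\kappa'=-\kappa$ gives the constant fields.

{\bf(2)} Equation \eqref{EP} has nonzero global solutions. Examples are the constants and the planar CH waves $u=f(t,x_1)e_1$ with positive momentum. Theorem \ref{T2} shows that an arbitrarily weak noise makes each of them blow up with positive probability.

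{\bf(3)} We do not prove that blow-up in Theorem \ref{T2} has probability one. Our results are compatible with a strong noise making this probability small for a given datum. We also do not decide whether $u$ itself remains bounded up to $T^*$.
\end{Remark}

\appendix
\section{Auxiliary results}\label{App}

\begin{Lemma}\label{local}
Let $a(t)$, $t\ge0$, be a family of metrics, continuous in $t$ with values in $C^\infty$. Let $m_0$ be smooth and let $s>\frac d2+1$ be an integer. Then \eqref{M} has a unique maximal solution $m\in C^1([0,T^*);C^\infty)$. If $T^*<\infty$, then $\|m(t)\|_{H^s}$ is unbounded on $[0,T^*)$.

Suppose moreover that $\|a(t)\|_{C^{s+3}}+\|a(t)^{-1}\|_{L^\infty}\le M$ on $[0,t_1]$. If $t_1$ is small in terms of $(M,s,m_0)$, then $T^*>t_1$ and $\|m(t_1)-m_0\|_{H^s}\le C(M,s,m_0)\,t_1$.
\end{Lemma}
\begin{proof}
Elliptic regularity gives $\|u\|_{H^{s+1}}\le C(a,s)\|m\|_{H^{s-1}}$. The usual product and commutator estimates then give
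\[
\frac{\rm d}{{\rm d}t}\|m\|_{H^s}\le C(s)\|u\|_{H^{s+1}}\|m\|_{H^s}\le C(a,s)\|m\|_{H^{s-1}}\|m\|_{H^s}.
\]
The difference of two solutions satisfies a linear estimate in $L^2$. No time derivative of $a$ appears. Existence and uniqueness follow by Friedrichs mollification, as for symmetric hyperbolic systems \cite[Chapter 16]{Taylor}. The displayed inequality propagates all higher norms by induction on $s$. This proves smoothness and the continuation criterion. For the last claim, use the inequality with $s+1$ in place of $s$ and integrate \eqref{M} in time.
\end{proof}

The next lemma is the parametrix construction for the invertible elliptic system $\D^*a\D$; see \cite[Chapter 4]{RT} for the calculus on the torus. The bounds involve finitely many symbol seminorms, hence finitely many derivatives of $a$.

\begin{Lemma}\label{symbol}
There is $s_1=s_1(d)$ with the following property. If $\|a-\I\|_{C^{s_1}}\le1/100$, then
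\[
\Pi_aF(x)=\sum_{\omega\in2\pi\Z^d}\mathfrak p(x,\omega)\hat F(\omega){\rm e}^{{\rm i}x\cdot\omega},
\]
where $\mathfrak p(x,\cdot)$ is smooth on $\R^d$. For $|\alpha|\le2d+10$, we have $|\partial_\omega^\alpha\mathfrak p|\lesssim1$ when $|\omega|\le1$, and
\[
\big|\partial_\omega^\alpha\big(\mathfrak p(x,\omega)-P_a(x,\omega/|\omega|)\big)\big|\lesssim|\omega|^{-1-|\alpha|}\qquad\text{when }|\omega|\ge1 .
\]
\end{Lemma}

\begin{Lemma}[Support theorem for flows, {\cite[Section 5.7]{Kunita}}, {\cite[Chapters 11 and 19]{FV}}]\label{support}
Let $\phi_t$, $t\le T$, be a controlled flow, that is, the flow of $\sum_jc_j(t)\xi_j$ with piecewise constant $c_j$. For all integers $s\ge0$ and all $\eta>0$,
\[
\p\Big(\sup_{t\le T}\|\psi_t-\phi_t\|_{C^s}<\eta\Big)>0 .
\]
\end{Lemma}

\begin{Lemma}[{\cite[Theorem 2.5]{GR}}]\label{dense}
Under Hypothesis \ref{H}, the group generated by the flows of $\xi_1,\dots,\xi_K$ is dense in $\Diff$.
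\end{Lemma}

\end{document}
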